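\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Preq}{\mathrm{Preq}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\DC}{\mathcal{DC}^2}
\newcommand{\dBS}{d\mathcal{BS}^1}
\newcommand{\DBS}{\mathcal{DBS}^1}
\newcommand{\MG}{M \leftleftarrows \Gamma}
\newcommand{\MA}{M \leftleftarrows G \times M}
\newcommand{\NG}{N \leftleftarrows \Gamma_N}

\begin{document}

\title[differential characters and discontinuous trivializations]
{equivariant differential characters and discontinuous trivializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Lerman and Malkin that the
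category of equivariant circle bundles with invariant connections is
equivalent to a category of differential characters. The proof trivializes
each bundle globally, by a section that need not be continuous.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem
of Lerman and Malkin \cite{LM}. Their argument rests on an earlier paper
\cite{LMpreq}, in which differential cocycles are shown to form a stack and
the prequantization functor is obtained by stackification. Here the functor
is defined by a formula, and one verifies directly that it is an equivalence.
The non-equivariant theorem is not assumed.

\subsection{Prequantization}
We write the circle additively, $S^1=\R/\Z$. By results of Weil \cite{Weil}
and Kostant \cite{Kostant}, every closed integral 2-form on a manifold $M$ is
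the curvature of a connection on some principal $S^1$-bundle. To determine the
bundle and the connection up to isomorphism one must also record the holonomy.
Curvature and holonomy together form a differential character in the sense of
Cheeger and Simons \cite{CS}. Hopkins and Singer \cite{HS} realized these
characters as the isomorphism classes of a category of differential cocycles.
Prequantization is a functor from this category to bundles with connections.

\subsection{Lie group actions}
Let a Lie group $G$ with Lie algebra $\g$ act on $M$. Denote by
$\dBS_{\inv}(\MA)$ the category of $G$-equivariant principal $S^1$-bundles
with $G$-invariant connections. The corresponding category $\DC_{\inv}(\MA)$
of differential cocycles is recalled in Subsections \ref{Cocycles} and
\ref{GlobalQuotients}. The following is \cite[Theorem 0.4.1]{LM}; we prove it
as Theorems \ref{InvThm} and \ref{InvCharThm}.

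\begin{theorem}\label{MainThm}
For any smooth action of a Lie group $G$ on a manifold $M$ the following hold.
\begin{itemize}
\item
There is an equivalence of categories
\[
\Preq:\DC_{\inv}(\MA)\xrightarrow{\sim}\dBS_{\inv}(\MA)\ .
\]
\item
Curvature, moment map and holonomy give a bijection from the isomorphism
classes of $\dBS_{\inv}(\MA)$ to the invariant differential characters
$(\omega,\mu,\Psi)$. Here $\omega$ is an invariant 2-form, $\mu:M\to\g^*$ is
an equivariant map, and $\Psi:Z_1(\MA)\to S^1$ is an invariant character,
subject to the conditions of Subsection \ref{InvChar}.
\end{itemize}
\end{theorem}

Two of these conditions, (C3) and (I1), occur in the discussion that precedes
\cite[Theorem 4.3.1]{LM} rather than in its statement. We list them
explicitly, because the classification is false without either one
(Section \ref{Examples}).

\subsection{Discontinuous trivializations}
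On a trivial bundle $\pi:P\to M$ with fiber coordinate $\theta$, a connection
$A$ and a lift of the action are described by
\begin{equation}\label{Idea}
A=\pi^*h+d\theta\ ,\qquad \theta(gp)=\theta(p)+f(g,\pi(p))\ ,
\end{equation}
where $h$ is a 1-form and $f$ is a smooth function. Now every bundle is
trivial as a set. If $\theta$ is allowed to be discontinuous, then
\eqref{Idea} still holds, provided that $h$ and $f$ are read as singular
cochains with values in $S^1$. The pair $(h,f)$ is a differential cocycle
reduced modulo $\Z$.

Nothing is lost in this description, because \emph{an $S^1$-valued function is
smooth exactly when its coboundary is a 1-form}. This fact recovers the smooth
structure of $P$ from $h$. It also proves that the action and all morphisms
are smooth. What remains is the familiar calculation for trivial bundles.

\subsection{Lie groupoids and reduction}
As in \cite{LM}, the equivalence is first proved for arbitrary connections on
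equivariant bundles over an arbitrary Lie groupoid (Theorem \ref{PreqThm}).
Formulas \eqref{Idea} are preserved by restriction, so the compatibility of
prequantization with reduction follows as well (Theorem \ref{RedThm}).

\subsection{Structure of the paper}
Section \ref{Bundles} constructs the functor and proves that it is an
equivalence. Section \ref{Invariant} specializes to invariant connections,
and Section \ref{Reduction} treats reduction. Section \ref{Characters}
describes the isomorphism classes and completes the proof of Theorem
\ref{MainThm}. Section \ref{Examples} contains examples.

Beyond the definitions, the proof of Theorem \ref{MainThm} uses Stokes'
theorem, the Poincar\'e lemma, the vanishing of $H^1$ of a ball, the
triviality of bundles over a simplex, the divisibility of $S^1$, and the
smooth dependence of parallel transport on parameters.

\subsection{Previous results}
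The theorems below, and the categories in them, are those of \cite{LM}. Our
contribution is the proof. Numbered references to \cite{LM} are to the arXiv
version.

The closest earlier construction is in Hopkins and Singer \cite[\S2.3]{HS};
see also Redden \cite[\S4]{Redden}. On a manifold, they describe the bundle of
a differential cocycle by taking the local trivializations of the cocycle as
its local sections. Our charts in Proposition \ref{Key}(b) are these
trivializations reduced modulo $\Z$. The smoothness criterion quoted above is
the known identification of the lowest differential characters with smooth
circle-valued functions \cite{CS,HS}. We add the global coordinate $\theta$
and the identity \eqref{Idea}. They give the inverse construction and the
equivariant case directly, and they remove the descent theorem and the
coherence isomorphisms used in \cite{LMpreq,LM}.

Bundles were reconstructed from parallel transport by Barrett \cite{Barrett},
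Caetano and Picken \cite{CP}, and Schreiber and Waldorf \cite{SW}. Collier,
Lerman and Wolbert \cite{CLW} extended this to stacks, and in their category,
as in ours, no smoothness is imposed on morphisms. These works allow any
structure group and use paths modulo thin homotopy. On groupoids, \cite{CLW}
concerns basic connections.

Ferreiro P\'erez \cite{FP1,FP2} classifies invariant connections over a
connected manifold up to isomorphism by their equivariant holonomy. His axioms
contain counterparts of our conditions (C3), (I1) and (I2). Formula
\eqref{KostantFormula} below is the integrated form of Kostant's lift of a
Hamiltonian vector field \cite{Kostant}; it also appears in \cite{FP1}. For
approaches through Deligne cohomology see Gomi \cite{Gomi} and K\"ubel and
Thom \cite{KT}, and for Kostant's theorem on groupoids see Behrend and Xu
\cite{BX}.

\section{Circle bundles, cochains, and prequantization}\label{Bundles}

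\subsection{Forms as cochains}\label{Forms}
For a manifold $Y$ let $C^k(Y)$ be the group of smooth singular $k$-cochains
with values in $S^1$. Other coefficients are always indicated. In particular
$C^0(Y)$ consists of \emph{all} functions $u:Y\to S^1$, and
$du(\gamma)=u(\gamma(1))-u(\gamma(0))$ for a smooth path $\gamma$.

For $k\geq1$, integration modulo $\Z$ defines a map $\Omega^k(Y)\to C^k(Y)$,
which commutes with $d$ and with pull-backs. It is injective, since a non-zero
form has a small non-zero integral over a suitable small simplex. We regard it
as an inclusion, and say that a cochain in its image \emph{is a form}. For a
smooth function $u$ the two meanings of $du$ agree.

\begin{lemma}\label{Local}
\textup{(a)} If $u\in C^0(Y)$ and $du$ is a form, then $u$ is smooth.

\textup{(b)} If $h\in C^1(Y)$ and $dh$ is a form, then every point has a
neighborhood $U$ with a function $u\in C^0(U)$ such that $h+du$ is a form on
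$U$.
\end{lemma}

\begin{proof}
We work in a coordinate ball $U$ centered at $0$.

(a) If $du=\beta\in\Omega^1(U)$, then
$u(x)=u(0)+\int_0^1\beta_{\tau x}(x)\,d\tau$ modulo $\Z$, which is smooth
in $x$.

(b) The form $dh$ is closed, so $dh=d\beta$ on $U$ for some
$\beta\in\Omega^1(U)$. Since $H^1(U,S^1)=0$, the cocycle $\beta-h$ is a
coboundary $du$.
\end{proof}

\subsection{Bundles on a manifold}
Let $\pi:P\to M$ be a principal $S^1$-bundle. Every smooth simplex in $M$
lifts to $P$, so $\pi^*$ is injective on cochains. A \emph{rough
trivialization} of $P$ is a function $\theta:P\to S^1$, not necessarily
continuous, such that $\theta(p+z)=\theta(p)+z$ for $z\in S^1$. One obtains it
by choosing a point in each fiber. The map $(\pi,\theta)$ identifies $P$ with
the set $M\times S^1$.

A connection is an $S^1$-invariant form $A\in\Omega^1(P)$ equal to $dz$ on the
fibers. Its curvature $\omega$ is defined by $\pi^*\omega=dA$. We study the
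equation
\begin{equation}\label{Basic}
A=\pi^*h+d\theta\qquad\text{in }C^1(P)\ .
\end{equation}

\begin{proposition}\label{Key}
\textup{(a)} Given $P$, $A$ and $\theta$, there is a unique $h\in C^1(M)$
satisfying \eqref{Basic}, and $dh$ is the curvature of $A$.

\textup{(b)} Let $h\in C^1(M)$ be such that $dh$ is a form. Then the set
$M\times S^1$, with its two projections $\pi$ and $\theta$, has the structure
of a smooth principal bundle $P_h$ with a connection $A_h$ satisfying
\eqref{Basic}.

\textup{(c)} Suppose that \eqref{Basic} holds. Let $F:Y\to P$ be a map from a
manifold such that $\varphi=\pi\circ F$ is smooth. Then $F$ is smooth if and
only if $\varphi^*h+d(\theta\circ F)$ is a form, and in that case this form is
$F^*A$.
\end{proposition}

\begin{proof}
(a) Put $h(\gamma)=(A-d\theta)(\tilde\gamma)$, where $\tilde\gamma$ is a smooth
lift of $\gamma$. Any other lift is $\tilde\gamma+z$ with $z:[0,1]\to S^1$
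smooth, and passing to it changes both $A(\tilde\gamma)$ and
$d\theta(\tilde\gamma)$ by $z(1)-z(0)$. So $h$ is well defined and satisfies
\eqref{Basic}. The other claims follow from the injectivity of $\pi^*$.

(b) For each open $U\subset M$ and each $u\in C^0(U)$ such that $\beta=h+du$
is a form on $U$, take
\[
(\pi,\ \theta-\pi^*u):\ \pi^{-1}(U)\to U\times S^1
\]
as a bundle chart. These charts cover by Lemma \ref{Local}(b). Their
transition functions $u-u'$ are smooth by Lemma \ref{Local}(a), because
$d(u-u')=\beta-\beta'$. This defines $P_h$.

In each chart the connection form $\pi^*\beta+d(\theta-\pi^*u)$ equals
$\pi^*h+d\theta$. Hence these forms agree on overlaps and define a connection
$A_h$ with curvature $dh$. The cochain $A_h-\pi^*h-d\theta$ is then a cocycle
that vanishes on paths contained in a chart. A 1-cocycle is additive under
subdivision of paths, so it vanishes on all paths.

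(c) If $F$ is smooth, pull back \eqref{Basic}. Conversely, let $\theta_U$ be a
smooth trivialization over $U$, and write $\theta=\theta_U+\pi^*u$ and
$A=\pi^*\beta+d\theta_U$. Then $\beta=h+du$ by \eqref{Basic}, so on
$\varphi^{-1}(U)$ we have
\[
\varphi^*h+d(\theta\circ F)=\varphi^*\beta+d(\theta_U\circ F)\ .
\]
If the left side is a form, then $\theta_U\circ F$ is smooth by Lemma
\ref{Local}(a), and so is $F$.
\end{proof}

By \eqref{Basic}, parallel transport along $\gamma$ is the map
\begin{equation}\label{Transport}
(\gamma(0),z)\longmapsto(\gamma(1),\ z-h(\gamma))\ .
\end{equation}

\subsection{Differential cocycles on groupoids}\label{Cocycles}
Let $\MG$ be a Lie groupoid with source $s$ and target $t$. Let $\Gamma_2$ be
the manifold of pairs $(g,g')$ with $s(g)=t(g')$, and let $m$ be the
multiplication. On cochains and forms put $\delta=t^*-s^*$ from $M$ to
$\Gamma$, and $\delta=\mathrm{pr}_1^*-m^*+\mathrm{pr}_2^*$ from $\Gamma$ to
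$\Gamma_2$. Then $\delta\delta=0$ and $d\delta=\delta d$.

Following \cite{HS}, consider triples of degree $n$ on a manifold $Y$,
\[
(c,h,\omega)\in C^n(Y,\Z)\times C^{n-1}(Y,\R)\times\Omega^n(Y)\ ,\qquad
d(c,h,\omega)=(dc,\ \omega-c-dh,\ d\omega)\ .
\]
Square brackets denote the class of a triple of degree 1 modulo the triples
$d(k,0,0)=(dk,-k,0)$ with $k\in C^0(Y,\Z)$.

The category $\DC_{2-1}(\MG)$ of \cite[\S1.5]{LM} is the following.
\begin{itemize}
\item
An object is a pair $(\xi,[\zeta])$, where $\xi=(c,h,\omega)$ has degree 2 on
$M$, $\zeta=(b,f,\alpha)$ has degree 1 on $\Gamma$, and
\begin{equation}\label{Obj}
d\xi=0\ ,\qquad d\zeta-\delta\xi=0\ ,\qquad[\delta\zeta]=0\ .
\end{equation}
\item
A morphism $(\xi,[\zeta])\to(\xi',[\zeta'])$ is a class $[w]$, where
$w=(a,u,0)$ has degree 1 on $M$ and
\begin{equation}\label{Mor}
dw-\xi+\xi'=0\ ,\qquad[\delta w-\zeta+\zeta']=0\ .
\end{equation}
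Composition is addition.
\end{itemize}
The full subcategory on which $\alpha=0$ is $\DC_2(\MG)$.

The integer cochains can be eliminated. Define a category $\mathcal{C}(\MG)$
as follows.
\begin{itemize}
\item
An object is a pair $(h,f)\in C^1(M)\times C^0(\Gamma)$ such that
\begin{equation}\label{CObj}
\omega=dh\ \text{ is a form,}\qquad
\alpha=\delta h+df\ \text{ is a form,}\qquad\delta f=0\ .
\end{equation}
\item
A morphism $(h,f)\to(h',f')$ is a function $u\in C^0(M)$ such that
\begin{equation}\label{CMor}
h'=h+du\ ,\qquad f'=f-\delta u\ .
\end{equation}
Composition is addition.
\end{itemize}

\begin{lemma}\label{ModZ}
Reducing $h$, $f$ and $u$ modulo $\Z$ is an equivalence of categories
$\DC_{2-1}(\MG)\to\mathcal{C}(\MG)$ that preserves $\omega$ and $\alpha$.
\end{lemma}

\begin{proof}
Suppose that a closed triple $(c,h,\omega)$ of positive degree has integral
middle component $h$. Then the form $\omega=c+dh$ vanishes modulo $\Z$, hence
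vanishes, and the triple is $d(-h,0,0)$. In particular it is zero if $h=0$.

Each of the five triples in \eqref{Obj} and \eqref{Mor} is closed once the
preceding equations hold. These equations are therefore equivalent to their
middle components:
\begin{gather*}
c=\omega-dh\ ,\qquad b=\alpha-\delta h-df\ ,\qquad\delta f\equiv0\bmod\Z\ ,\\
a=h'-h-du\ ,\qquad f'\equiv f-\delta u\bmod\Z\ .
\end{gather*}
Thus $c$, $b$ and $a$ are determined by the other data, and integral solutions
exist exactly when \eqref{CObj} and \eqref{CMor} hold modulo $\Z$. Every
$S^1$-valued cochain has a real lift, so reduction is surjective on objects
and full. Changing the lift of $u$ does not change $[w]$, so it is faithful.
\end{proof}

\subsection{Prequantization on groupoids}
An equivariant bundle on $\MG$ is a principal $S^1$-bundle $\pi:P\to M$ with a
smooth action of $\Gamma$ that commutes with $S^1$. Put
$P_1=\{(g,p):s(g)=\pi(p)\}$, and write $s(g,p)=p$, $t(g,p)=gp$ and
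$\pi(g,p)=g$. We again set $\delta=t^*-s^*$.

Equivariant bundles with arbitrary connections form a category $\dBS(\MG)$,
whose morphisms are the equivariant bundle maps that preserve connections. A
connection is \emph{basic} if $\delta A=0$. Basic connections form the full
subcategory $\DBS(\MG)$.

\begin{theorem}[{\cite[Theorem 1.5.1]{LM}}]\label{PreqThm}
There is an equivalence of categories
\[
\Preq:\DC_{2-1}(\MG)\xrightarrow{\sim}\dBS(\MG)
\]
that takes $((c,h,\omega),[(b,f,\alpha)])$ to a bundle whose connection $A$ has
curvature $\omega$ and satisfies $\delta A=\pi^*\alpha$. It restricts to an
equivalence $\DC_2(\MG)\to\DBS(\MG)$, and it commutes with pull-backs along
morphisms of Lie groupoids up to a canonical isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{ModZ} we may work with $\mathcal{C}(\MG)$.

\emph{Objects.} Let $\Preq(h,f)$ be the bundle $(P,A)=(P_h,A_h)$ with the
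action
\begin{equation}\label{Action}
g\cdot(s(g),z)=(t(g),\ z+f(g))\ ,\qquad\text{that is,}\qquad
\delta\theta=\pi^*f\ .
\end{equation}
This is an action because $\delta f=0$. On $P_1$ we have
\[
(\pi\circ t)^*h+d(\theta\circ t)=s^*A+\pi^*(\delta h+df)=s^*A+\pi^*\alpha\ .
\]
By Proposition \ref{Key}(c), the action map $t:P_1\to P$ is smooth and
$\delta A=\pi^*\alpha$.

\emph{Morphisms.} The $S^1$-equivariant maps of sets $P_h\to P_{h'}$ over $M$
are the maps
\[
\phi_u(x,z)=(x,\ z-u(x))\ ,\qquad u\in C^0(M)\ .
\]
Here $\pi^*h'+d(\theta\circ\phi_u)=A_h+\pi^*(h'-h-du)$. By Proposition
\ref{Key}(c), the map $\phi_u$ is smooth and preserves connections if and only
if $h'=h+du$. By \eqref{Action}, it commutes with $\Gamma$ if and only if
$f'=f-\delta u$. Hence $\Preq(u)=\phi_u$ defines a fully faithful functor.

\emph{Essential surjectivity.} Given $(P,A)$ in $\dBS(\MG)$, choose a rough
trivialization $\theta$ and take $h$ from Proposition \ref{Key}(a). The
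function $\delta\theta$ is $S^1$-invariant, so $\delta\theta=\pi^*f$, and
$\delta f=0$ because $\Gamma$ acts. Applying $\delta$ to \eqref{Basic} gives
\[
\pi^*(\delta h+df)=\delta A\ .
\]
The right side is a difference of two connections on $P_1\to\Gamma$, hence the
pull-back of a form on $\Gamma$. So $(h,f)$ satisfies \eqref{CObj}. The
equivariant bijection $(\pi,\theta):P\to P_h$ is smooth and preserves
connections by Proposition \ref{Key}(c). Thus $(P,A)\cong\Preq(h,f)$.

Finally, $A$ is basic exactly when $\alpha=0$. For a morphism of groupoids
$\varphi$ with domain $M'\leftleftarrows\Gamma'$, the bundle
$\varphi^*\Preq(h,f)$ has the rough trivialization induced by $\theta$, and
its cochains are $(\varphi^*h,\varphi^*f)$. The identity map of $M'\times S^1$
is therefore an isomorphism
$\varphi^*\Preq(h,f)\cong\Preq(\varphi^*h,\varphi^*f)$. It is natural and
compatible with composition of pull-backs.
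\end{proof}

\subsection{Comparison with the earlier functor}
In \cite{LM} the equivalence is required to extend the functor
$\Preq':\DC_2\to\DBS$ of \cite{LMpreq}. We check that ours does, up to natural
isomorphism.

On manifolds, $\Preq'$ commutes with pull-backs by its definition. Up to an
isomorphism compatible with pull-backs, it sends $(0,\beta,d\beta)$ to the
trivial bundle with connection $\beta+d\theta$, and a morphism $u$ between
two such cocycles to $\phi_u$. (With the opposite orientation of morphisms,
used in \cite{LMpreq}, replace $w$ by $-w$.) Our functor has the same
properties.

By Lemmas \ref{Local}(b) and \ref{ModZ}, every cocycle $\xi$ is locally
isomorphic to one of the form $(0,\beta,d\beta)$. This gives local
isomorphisms $\Preq(\xi)\cong\Preq'(\xi)$. They do not depend on the choices,
since two choices differ by a morphism on which the functors agree. So they
glue to a natural isomorphism compatible with pull-backs. On a groupoid, when
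$\alpha=0$, both functors obtain the equivariant structure from the morphism
$[\zeta]:t^*\xi\to s^*\xi$ over $\Gamma$. Hence they agree there too.

\section{The moment map and invariance}\label{Invariant}

\subsection{The moment map}
Let $\Gamma=G\times M$ be an action groupoid, with $s(g,x)=x$ and $t(g,x)=gx$.
For $X\in\g$ let $\varepsilon_X$ be the vector field that generates the action
of $e^{\tau X}$. The moment map $\mu:M\to\g^*$ of a connection $A$ on an
equivariant bundle is defined by $\pi^*\langle\mu,X\rangle=A(\varepsilon_X)$.

The differential of the action at $(g,p)$ takes the tangent vector $(Xg,v)$ to
$\varepsilon_X(gp)+g_*v$. Therefore
\begin{equation}\label{DeltaA}
(\delta A)(Xg,v)=\langle\mu(g\,\pi(p)),X\rangle+(g^*A-A)(v)\ .
\end{equation}

\subsection{Prequantization for group actions}\label{GlobalQuotients}
For a smooth map $\nu:M\to\g^*$ put
\[
\alpha_\nu=\langle t^*\nu,\ dg\,g^{-1}\rangle\in\Omega^1(G\times M)\ .
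\]
The category $\DC_{\inv}(\MA)$ is the full subcategory of $\DC_{2-1}(\MA)$ on
which $\alpha=\alpha_\nu$ for some $\nu$.

\begin{theorem}\label{InvThm}
The functor of Theorem \ref{PreqThm} restricts to an equivalence
\[
\Preq:\DC_{\inv}(\MA)\xrightarrow{\sim}\dBS_{\inv}(\MA)\ .
\]
If $\alpha=\alpha_\nu$, then $\nu$ is the moment map of the connection.
\end{theorem}

\begin{proof}
We have $\delta A=\pi^*\alpha$. By \eqref{DeltaA}, the equality
$\alpha=\alpha_\nu$ holds if and only if $\nu=\mu$ and $g^*A=A$ for all $g$.
So the two full subcategories correspond under the equivalence.
\end{proof}

\section{Reduction}\label{Reduction}

\subsection{Restriction to a stable submanifold}
Let $i:N\hookrightarrow M$ be a submanifold with $s^{-1}(N)=t^{-1}(N)$, and
call this set $\Gamma_N$. Let $\DC_N$ be the full subcategory of
$\DC_{2-1}(\MG)$ on which $\alpha$ restricts to zero on $\Gamma_N$. Let
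$\dBS_N$ be the full subcategory of $\dBS(\MG)$ on which the connection becomes
basic over $N$.

For a group action, let $\DC_{\inv,N}$ and $\dBS_{\inv,N}$ consist of the
invariant objects of these subcategories. By \eqref{DeltaA}, they are the
invariant objects whose moment map vanishes on $N$.

For $\mathcal{X}=\DC_2$ or $\DBS$, regarded as a presheaf of groupoids on
manifolds, $\mathcal{X}([N/\Gamma_N])$ is the category of morphisms from the
quotient stack to $\mathcal{X}$. On it $\Preq$ acts by composition.

\begin{theorem}[{\cite[Theorems 3.1.1 and 3.2.1]{LM}}]\label{RedThm}
The diagram
\[
\xymatrix{
{\DC_{2-1}(\MG)}\ar[r]^{\Preq} & {\dBS(\MG)}\\
{\DC_N(\MG)}\ar@{^{(}->}[u]\ar[r]^{\Preq}\ar[d]_{i^*} &
{\dBS_N(\MG)}\ar@{^{(}->}[u]\ar[d]^{i^*}\\
{\DC_2(\NG)}\ar[r]^{\Preq}\ar[d]_{\wr} & {\DBS(\NG)}\ar[d]^{\wr}\\
{\DC_2([N/\Gamma_N])}\ar[r]^{\Preq} & {\DBS([N/\Gamma_N])}
}
\]
commutes up to natural isomorphism, and its rows are equivalences. For a group
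action the same holds with the subscripts $\inv$ and $\inv,N$ in the first two
rows.
\end{theorem}

\begin{proof}
Since $\delta A=\pi^*\alpha$, the subcategories in the second row correspond
under $\Preq$. The top square commutes by definition. The middle square
commutes because $\Preq$ commutes with pull-backs.

Theorem \ref{PreqThm}, applied to manifolds, says that $\Preq$ is an
equivalence of presheaves of groupoids. So the last row is an equivalence, and
it commutes with the functors
$\mathcal{X}([N/\Gamma_N])\to\mathcal{X}(\NG)$ of evaluation on the atlas.
Evaluation on an atlas is an equivalence whenever $\mathcal{X}$ is a stack
(see \cite[\S6]{CLW}). This applies to $\DBS$, as bundles with connections
glue. It is then an equivalence for $\DC_2$ as well, because the other three
sides of the square are. The lower vertical arrows are the quasi-inverses of
these two functors.
\end{proof}

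\section{Isomorphism classes as characters}\label{Characters}

\subsection{Characters on a groupoid}
The group of 1-chains on $\MG$ is the free abelian group
$C_1(M)\oplus C_0(\Gamma)$ on the smooth paths $\gamma$ in $M$ and the arrows
$g\in\Gamma$. The boundary in $C_0(M)$ is given by
$\partial\gamma=\gamma(1)-\gamma(0)$ and $\partial g=t(g)-s(g)$. Its kernel is
$Z_1(\MG)$.

A \emph{differential character} consists of forms $\omega\in\Omega^2(M)$ and
$\alpha\in\Omega^1(\Gamma)$ and a homomorphism $\Psi:Z_1(\MG)\to S^1$ such
that, modulo $\Z$,
\begin{itemize}
\item[(C1)]
$\Psi(\partial S)=\int_S\omega$ for every smooth 2-chain $S$ in $M$;
\item[(C2)]
$\Psi\bigl(t\eta-s\eta+\eta(0)-\eta(1)\bigr)=\int_\eta\alpha$ for every smooth
path $\eta$ in $\Gamma$;
\item[(C3)]
$\Psi(g+g'-gg')=0$ for every $(g,g')\in\Gamma_2$.
\end{itemize}
In \cite[\S4.1]{LM} these conditions are written with inverse arrows in place
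of negative ones. The two versions agree, since each forces $\Psi$ to vanish
on identity arrows and on $g+g^{-1}$. It is also required there that
$d\omega=0$, $d\alpha=\delta\omega$ and $\delta\alpha=0$. This is automatic,
by \eqref{CObj} and the proof below.

\begin{theorem}\label{CharThm}
The isomorphism classes of $\dBS(\MG)$ are in bijection with the differential
characters $(\omega,\alpha,\Psi)$. The connection has curvature $\omega$, and
it is basic if and only if $\alpha=0$.
\end{theorem}

\begin{proof}
Identify a pair $(h,f)\in C^1(M)\times C^0(\Gamma)$ with the homomorphism on
1-chains given by $\gamma\mapsto h(\gamma)$ and $g\mapsto-f(g)$. Let $\Psi$ be
its restriction to cycles. Its values on the cycles in (C1)--(C3) are
\[
dh(S)\ ,\qquad(\delta h+df)(\eta)\ ,\qquad-\delta f(g,g')\ .
\]
So (C1)--(C3) are equivalent to \eqref{CObj}.

As $S^1$ is divisible, homomorphisms to it extend from subgroups. Hence every
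$\Psi$ comes from some $(h,f)$. Two pairs give the same $\Psi$ exactly when
their difference factors through $\partial$. By divisibility again, this means
that the difference is $u\circ\partial$ for some $u\in C^0(M)$, which is
\eqref{CMor}. Now apply Theorem \ref{PreqThm}.
\end{proof}

The character of a bundle can thus be computed in any rough trivialization. By
\eqref{Transport} and \eqref{Action}, $-\Psi$ is the holonomy around a cycle of
paths and arrows.

\subsection{Invariant characters of a group action}\label{InvChar}
For $X\in\g$ and $x\in M$ let $\gamma_{X,x}(\tau)=e^{\tau X}x$, where
$0\leq\tau\leq1$. An \emph{invariant differential character} consists of a form
$\omega\in\Omega^2(M)$, a smooth map $\mu:M\to\g^*$ and a homomorphism
$\Psi:Z_1(\MA)\to S^1$ that satisfy (C1), (C3) and
\begin{itemize}
\item[(I1)]
$\Psi\bigl(g\gamma-\gamma+(g,\gamma(0))-(g,\gamma(1))\bigr)=0$ for every
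$g\in G$ and every smooth path $\gamma$ in $M$;
\item[(I2)]
$\Psi\bigl(\gamma_{X,x}-(e^X,x)\bigr)=\langle\mu(x),X\rangle$ modulo $\Z$ for
all $X\in\g$ and $x\in M$.
\end{itemize}
Condition (I1) is the one by which invariance of $\Psi$ is introduced in
\cite[\S4.3]{LM}. Conditions (C1) and (I2) are items (3) and (4) of
\cite[Theorem 4.3.1]{LM}. The other items of that theorem turn out to be
consequences.

\begin{theorem}\label{InvCharThm}
The isomorphism classes of $\dBS_{\inv}(\MA)$ are in bijection with the
invariant differential characters $(\omega,\mu,\Psi)$. Here $\omega$ is the
curvature and $\mu$ is the moment map. Every such triple has the following
properties.
\begin{enumerate}
\item
The form $\omega$ is $G$-invariant, $\mu$ is $G$-equivariant, and $\Psi$ is
invariant under the action $k\cdot(g,x)=(kgk^{-1},kx)$ of $G$ on the groupoid.
\item
$i_{\varepsilon_X}\omega=-\langle d\mu,X\rangle$ for all $X\in\g$.
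\item
$\Psi$ restricts to a homomorphism on the stabilizer of each point.
\end{enumerate}
The connection is basic if and only if $\mu=0$.
\end{theorem}

\begin{proof}
Suppose that $\omega$ and $\Psi$ satisfy (C1) and (C3), and let $(h,f)$ be any
extension of $\Psi$ to 1-chains. Then $dh=\omega$ and $\delta f=0$. So we have
the smooth bundle $(P,A)=(P_h,A_h)$, and \eqref{Action} defines an action of
$G$ on the set $P$. We translate the two remaining conditions.

Put $f_g=f(g,\cdot\,)$. Condition (I1) reads $g^*h+df_g=h$. By Proposition
\ref{Key}(c), it says that each $g\in G$ acts smoothly on $P$ and preserves
$A$. Condition (I2) reads
$h(\gamma_{X,x})+f(e^X,x)=\langle\mu(x),X\rangle$. By \eqref{Transport}, it
says that
\begin{equation}\label{KostantFormula}
e^Xp=T_X(p)+\langle\mu(\pi(p)),X\rangle\ ,
\end{equation}
where $T_X(p)$ is the parallel transport of $p$ along $\gamma_{X,\pi(p)}$.

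Consider an equivariant bundle with an invariant connection $A$ and moment map
$\mu$. Its character satisfies (C1), (C3) and (I1). The function
$A(\varepsilon_X)$ is constant along the flow of $\varepsilon_X$, so the path
$\tau\mapsto e^{\tau X}p-\tau\langle\mu(\pi(p)),X\rangle$ is horizontal. This
proves \eqref{KostantFormula}, and hence (I2). Since $\alpha=\alpha_\mu$, the
triple $(\omega,\mu,\Psi)$ determines the bundle up to isomorphism by Theorem
\ref{CharThm}.

Conversely, let $(\omega,\mu,\Psi)$ be an invariant differential character,
and form $P$ as above. The right side of \eqref{KostantFormula} is smooth in
$(X,p)$. So the action is smooth on $V\times P$ for some neighborhood $V$ of
the identity. Each $g$ acts smoothly, so the action is also smooth on
$gV\times P$, and hence everywhere. We have obtained an equivariant bundle with
an invariant connection, with curvature $\omega$ and character $\Psi$. Its
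moment map $\mu'$ also satisfies \eqref{KostantFormula}. Thus
$\langle\mu-\mu',X\rangle$ is integer-valued for every $X$, which forces
$\mu'=\mu$. This establishes the bijection.

Invariance of $\omega$ and equivariance of $\mu$ follow from $g^*A=A$. For
$k\in G$, conditions (I1) and (C3) give
$k^*(h,f)=(h-df_k,\ f+\delta f_k)$. This pair is isomorphic to $(h,f)$, so
$\Psi$ is invariant. Property (2) is Cartan's formula
$0=L_{\varepsilon_X}A=i_{\varepsilon_X}dA+d(A(\varepsilon_X))$, and property
(3) is a special case of (C3). Finally, $\alpha_\mu=0$ if and only if $\mu=0$.
\end{proof}

\section{Examples}\label{Examples}

\subsection{Example: a group acting on a point}
If $M$ is a point, then \eqref{CObj} says that $h=0$ and that $f:G\to S^1$ is a
homomorphism whose coboundary is a form. By Lemma \ref{Local}(a), the objects
of $\mathcal{C}$ are the smooth characters of $G$. The group acts on the fiber
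through $f$, and the moment map is the derivative of $f$ at the identity.

\subsection{Example: condition (C3) is needed}
Let $G=\{1,\sigma\}$ exchange the two points of $M=\{x,y\}$. Up to isomorphism
there is just one equivariant bundle with connection. The group $Z_1(\MA)$ is
free on the two constant paths, the two identity arrows, and the cycle
$(\sigma,x)+(\sigma,y)$.

Take $\omega=0$ and $\mu=0$. Let $\Psi$ vanish on the first four generators
and take any value on the last. Then (C1), (I1), (I2) and properties (1)--(3)
of Theorem \ref{InvCharThm} all hold, but (C3) holds only when that value is
zero. So (C3) cannot be replaced by property (3).

\subsection{Example: condition (I1) is needed}
Let $G=\Z$ act trivially on $M=\R$, and take $h=0$ and $f(n,x)=nx$ modulo $\Z$.
This is the trivial bundle with $A=d\theta$ and action
$n\cdot(x,z)=(x,z+nx)$. The connection is not invariant, and its character
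$\Psi$ violates (I1). Hence $\Psi$ is not the character of any invariant
connection.

However, $G$ acts trivially on $Z_1(\MA)$, and the triple $(0,0,\Psi)$
satisfies (C1), (C3), (I2) and properties (1)--(3). So (I1) cannot be replaced
by the invariance of $\Psi$ in property (1).

\end{document}
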